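\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Asymptotics for the weighted fractional PME: a short proof]{A short proof of the large time asymptotics for the \\ fractional porous medium equation with variable density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Grillo, Muratori and Punzo on the large time behaviour of the fractional porous medium equation with a spatial density. For slowly decaying densities, convergence to the Barenblatt solution follows from one differential inequality for the $L^1$ distance between two solutions of equal mass. No compactness is needed, and the uniqueness of the Barenblatt solution is a consequence of the same inequality. For rapidly decaying densities, we obtain the limit profile directly from the Riesz potential of the solution, and we show that the convergence is uniform.
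\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note deals with the behaviour as $t\to\infty$ of nonnegative solutions of
\begin{equation}\label{eq}
\rho(x)\,u_t+(-\Delta)^s(u^m)=0 \quad \text{in } \R^d\times(0,\infty) \, ,
\end{equation}
where $m>1$, $s\in(0,1)$, $d>2s$, and the density $\rho$ is positive. The initial datum is a function $u_0\ge0$ with $\|u_0\|_{1,\rho}=\int|u_0|\rho\dd x<\infty$ or, for slowly decaying densities, a positive finite measure.

In the local case $s=1$, convergence to the Barenblatt solution for $\rho\equiv1$ goes back to Friedman and Kamin \cite{FK}. Densities behaving like $|x|^{-\gamma}$ at infinity were treated in \cite{RV} for $\gamma<2$, where the attractor is again self-similar, and in \cite{KRV} for $\gamma>2$, where it has separate variables. For $s<1$ and $\rho\equiv1$, the basic theory is in \cite{DQRV} and the asymptotics is due to V\'azquez \cite{V14}; see also \cite{DQR} for rough kernels and \cite{BSV} for bounded domains.

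Grillo, Muratori and Punzo \cite{GMP} settled the weighted fractional problem in two regimes.
\begin{enumerate}[i)]
\item \emph{Slow decay}: if $\rho(x)|x|^\gamma\to c_\infty>0$ with $\gamma<2s$ and $\gamma\le d-2s$, then $u$ approaches, in a weighted $L^1$ norm, the Barenblatt solution of the same mass for the density $c_\infty|x|^{-\gamma}$.
\item \emph{Rapid decay}: if $\rho(x)\le C|x|^{-\gamma}$ at infinity with $\gamma>2s$, then $t^{1/(m-1)}u$ converges to a multiple of $w^{1/m}$, where $w$ is the minimal positive solution of
\begin{equation}\label{ell}
(-\Delta)^s w=\rho\,w^{1/m} \quad \text{in } \R^d \, .
\end{equation}
\end{enumerate}
To our knowledge, theirs are the only proofs in this generality. In case i) they rescale the solution, extract a limit by compactness, and find its initial trace through Riesz potentials. They then identify the limit by the uniqueness theorem for measure data of \cite{GMP2}, which rests on Pierre's duality method \cite{P} and on the self-adjointness and Markov property of $\rho^{-1}(-\Delta)^s$. In case ii) they solve elliptic and parabolic extension problems in half-balls, and use regularity theory, a strong maximum principle and local energy estimates to pass to the limit.

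We prove both theorems without these tools. In case i) we keep the term that is discarded in the usual proof of the $L^1$ contraction. Since the operator is nonlocal, this term couples every point where one solution is larger with every point where it is smaller. Two solutions of equal mass have as much excess as deficit, and all but an amount $\eps$ of it lies in an annulus of the self-similar size. As a result, their distance $F$ satisfies
\[
t\,F'(t)\le -c_\eps\,(F(t)-\eps)_+^m+o(1) \, ,
\]
where the last term accounts for the difference of the densities. The divergence of $\int\mathrm{d}t/t$ at infinity gives the asymptotics, and its divergence at zero gives the uniqueness of the Barenblatt solution. In case ii) we squeeze the rescaled solution between two Riesz potentials, and minimality of the limit follows from a comparison lemma proved by one application of Tonelli's theorem.

Several ingredients are known. The use of the $L^1$ distance as a Lyapunov functional goes back at least to Osher and Ralston \cite{OR}. The closest precedent for case i) is V\'azquez's work on the fractional $p$-Laplacian \cite[Sections 5 and 8]{V20}. There the nonlocal dissipation shows that this functional is strictly decreasing, and compactness of the rescaled orbit completes the proof. A similar dissipation term appears in \cite{AAO}. What we add is a scale invariant lower bound for it (Lemma \ref{key}), in the spirit of Doeblin's argument for Markov chains, and a way to absorb the change of density. The time monotonicity in Lemma \ref{mono} is due to B\'enilan and Crandall \cite{BC}, and it is the source of the monotone convergence in \cite{GMP} as well. Combining it with the Green function to get pointwise bounds is an idea of Bonforte and V\'azquez \cite{BV}. The cut-off computation in Lemma \ref{conc} is the usual one for conservation of mass, as in \cite[Proposition 4.1]{GMP2}. Lemma \ref{comp} is a variant of the cross-multiplication argument for sublinear equations \cite{BO,BK}; see \cite{Ver} for a general theory of the corresponding integral equations.

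From the theory of \eqref{eq} we take only the existence of strong solutions, which is needed to state the theorems. All the estimates on solutions are proved below.

\smallskip
\noindent{\bf Organization of the paper}. Section \ref{s2} fixes the notions of solution and proves two lemmas common to both regimes. The theorems are stated in Section \ref{s3}. Section \ref{s4} contains two lemmas on \eqref{ell}. Rapid decay is treated in Section \ref{s5}, and slow decay in Section \ref{s6}, which depends only on Sections \ref{s2} and \ref{s3}.

\section{Preliminaries}\label{s2}

We set $\beta=1/(m-1)$, so that $\beta m=\beta+1$. Integrals without a domain are over $\R^d$, $B_r$ is the ball of radius $r$ centred at the origin, and $f_\pm=\max\{\pm f,0\}$. Pointwise relations in $x$ hold almost everywhere. The constants $c,C>0$ may change from line to line and depend on the data, but never on $t$.

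The space $\dot H^s$ is the completion of $C_c^\infty(\R^d)$ for the scalar product
\[
\mathcal E(f,g)=\frac{C_{d,s}}2\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{d+2s}}\dd x\dd y=\int(-\Delta)^{\frac s2}f\,(-\Delta)^{\frac s2}g\dd x \, .
\]
The Riesz kernel is $I_{2s}(x)=k_{s,d}|x|^{2s-d}$. We use the following standard facts. Lipschitz functions vanishing at zero operate on $\dot H^s$. Every element of $\dot H^s\cap L^\infty$ is the limit, in $\dot H^s$ and a.e., of a uniformly bounded sequence in $C_c^\infty$. If $\psi\in C_c^\infty$, then $I_{2s}*(-\Delta)^s\psi=\psi$, $I_{2s}*\psi\in\dot H^s\cap L^\infty$, and $\mathcal E(f,I_{2s}*\psi)=\int f\psi\dd x$ for all $f\in\dot H^s$.

\begin{den}\label{def}
A \emph{strong solution} of \eqref{eq} is a nonnegative $u\in W^{1,1}_{\rm loc}((0,\infty);L^1_\rho)$, bounded in $\R^d\times(\tau,\infty)$ for each $\tau>0$, such that for a.e.\ $t>0$ we have $u^m(t)\in\dot H^s$ and
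\begin{equation}\label{weak}
\mathcal E(u^m(t),\varphi)=-\int\rho\,u_t(t)\,\varphi\dd x \quad \forall\varphi\in C_c^\infty(\R^d) \, .
\end{equation}
It has initial datum $u_0\in L^1_\rho$ if $u(t)\to u_0$ in $L^1_\rho$ as $t\to0$. It has as initial datum the positive finite measure $\mu$ if $\int\phi\,u(t)\rho\dd x\to\int\phi\dd\mu$ as $t\to0$ for every bounded continuous $\phi$.
\end{den}

The strong solutions of \cite[Definition 2.2]{GMP} belong to this class. Since $\rho u_t(t)\in L^1$, identity \eqref{weak} extends to all $\varphi\in\dot H^s\cap L^\infty$. Choosing $\varphi=I_{2s}*\psi$ we find
\begin{equation}\label{green}
u^m(t)=-G(u_t(t)) \quad \text{for a.e. } t>0 \, , \qquad \text{where } Gf=I_{2s}*(\rho f) \, .
\end{equation}

\begin{lem}\label{kato}
Let $u$ and $v$ be strong solutions for the densities $\rho$ and $\sigma$ respectively, with $\rho\le C\sigma$. At each time set $z=v^m-u^m$, $S=\{v>u\}$ and
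\[
Q(t)=C_{d,s}\int_S\int_{S^c}\frac{|z(x)|+|z(y)|}{|x-y|^{d+2s}}\dd y\dd x \, .
\]
Then, for a.e.\ $t>0$,
\begin{equation}\label{diss}
\frac{\mathrm d}{\mathrm dt}\int(v-u)_+\,\rho\dd x\le-Q(t)+\int|\rho-\sigma|\,|v_t|\dd x \, .
\end{equation}
\end{lem}

\begin{proof}
Test both equations with $\varphi_n=\min\{nz_+,1\}$ and subtract:
\[
\mathcal E(z,\varphi_n)=\int(\rho u_t-\sigma v_t)\,\varphi_n\dd x \, .
\]
The integrand defining $\mathcal E(z,\varphi_n)$ is nonnegative, and $\varphi_n\to\chi_S$ pointwise. Fatou's lemma on the left and dominated convergence on the right give $Q\le\int_S(\rho u_t-\sigma v_t)\dd x$. By the chain rule, the left-hand side of \eqref{diss} equals
\[
\int_S\rho\,(v_t-u_t)\dd x=-\int_S(\rho u_t-\sigma v_t)\dd x+\int_S(\rho-\sigma)\,v_t\dd x \, . \qedhere
\]
\end{proof}

\begin{lem}\label{mono}
If $u$ is a strong solution, then $\|u(t)\|_{1,\rho}$ is nonincreasing and $t^\beta u(t)$ is nondecreasing. In particular $u_t\ge-\beta u/t$. Moreover,
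\begin{equation}\label{point}
u^m(t)\le\frac\beta t\,Gu(t) \quad \forall t>0 \, .
\end{equation}
\end{lem}

\begin{proof}
For two solutions with the same density, $\int(v-u)_+\rho\dd x$ is nonincreasing by \eqref{diss}. Comparing with the zero solution gives the first claim. For $\tau>0$ and $\lambda>1$, the solutions $u(\tau+t)$ and $\lambda^\beta u(\tau+\lambda t)$ are ordered at $t=0$, hence at all times. Letting $\tau\to0$ we get $u(t)\le\lambda^\beta u(\lambda t)$, which is the second claim. Inserting $u_t\ge-\beta u/t$ in \eqref{green} gives \eqref{point} for a.e.\ $t$, and then for all $t$ by continuity of $u$ in $L^1_\rho$.
\end{proof}

\subsection{Rapidly decaying densities}
Here the assumption is
\begin{equation}\label{fast}
0<\rho(x)\le C(1+|x|)^{-\gamma} \quad \text{for some } \gamma>2s \, .
\end{equation}
If also $\rho^{-1}\in L^\infty_{\rm loc}$, each nonnegative $u_0\in L^1_\rho$ gives rise to a unique weak solution, which is strong; see \cite{PT} and \cite[Proposition 2.3]{GMP}. This is the solution whose asymptotics is studied in \cite{GMP}.

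Minimality for \eqref{ell} is understood in \cite{GMP} through the extension of Caffarelli and Silvestre \cite{CS}. Let $H=\R^d\times[0,\infty)$, and let $X^s$ be the completion of $C_c^\infty(H)$ for the scalar product
\[
\mathcal B(\phi,\psi)=\mu_s\int_H y^{1-2s}\,\nabla\phi\cdot\nabla\psi\dd x\dd y \, , \qquad \mu_s=2^{2s-1}\Gamma(s)/\Gamma(1-s) \, .
\]
We write $W\in X^s_{\rm loc}$ if $\psi W\in X^s$ for all $\psi\in C_c^\infty(H)$. For a bounded $f\ge0$, consider the identity
\begin{equation}\label{neu}
\mathcal B(W,\psi)=\int f(x)\,\psi(x,0)\dd x \quad \forall\psi\in C_c^\infty(H) \, .
\end{equation}

\begin{den}[{\cite[Definitions 4.1 and 4.2]{GMP}}]
A bounded $w\ge0$ is a \emph{local weak solution} of \eqref{ell} if it is the trace on $\{y=0\}$ of a nonnegative $W\in X^s_{\rm loc}\cap L^\infty_{\rm loc}(H)$ satisfying \eqref{neu} with $f=\rho w^{1/m}$. It is a \emph{very weak solution} if $\int w\,(-\Delta)^s\varphi\dd x=\int\rho w^{1/m}\varphi\dd x$ for all $\varphi\in C_c^\infty(\R^d)$.
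\end{den}

\subsection{Slowly decaying densities}
Here the assumption is
\begin{equation}\label{slow}
c(1+|x|)^{-\gamma}\le\rho(x)\le C|x|^{-\gamma} \quad \text{for some } \gamma\in[0,2s) \, .
\end{equation}
In \cite{GMP}, $\rho$ is comparable to $|x|^{-\gamma_0}$ in $B_1$ and to $|x|^{-\gamma}$ outside $B_1$, with $0\le\gamma_0\le\gamma<2s$ and $\gamma\le d-2s$. This implies \eqref{slow}. Under those hypotheses, every positive finite measure is the initial datum of a weak solution, and this solution is strong \cite[Theorem 3.2 and Section 4]{GMP2}.

Given $c_\infty,M>0$, a \emph{Barenblatt solution} is a strong solution for the density $\sigma(x)=c_\infty|x|^{-\gamma}$ with initial datum $M\delta$. By the result just quoted, one exists whenever $\gamma\le d-2s$. The self-similar exponents are
\begin{equation}\label{exp}
\kappa=\frac1{(m-1)(d-\gamma)+2s-\gamma} \, , \quad \alpha=(d-\gamma)\kappa \, , \qquad \text{so that } \ \alpha(m-1)+\kappa(2s-\gamma)=1 \, .
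\end{equation}

\section{Main results: behaviour for large times}\label{s3}

\subsection{Rapidly decaying densities}

\begin{thm}\label{thmfast}
Assume \eqref{fast}, and let $u$ be a strong solution of \eqref{eq} with initial datum $u_0\in L^1_\rho$, $u_0\not\equiv0$. Then \eqref{ell} has a smallest nontrivial local weak solution $w$. It is also a very weak solution, and $w=I_{2s}*(\rho w^{1/m})\le C\,I_{2s}*\rho$. Moreover,
\[
\lim_{t\to\infty}t^{\frac1{m-1}}u(t)=(m-1)^{-\frac1{m-1}}\,w^{\frac1m}
\]
monotonically and in $L^\infty(\R^d)$, hence in $L^p_{\rm loc}(\R^d)$ for all $p\in[1,\infty)$.
\end{thm}

\begin{oss}
This contains \cite[Theorem 3.1]{GMP}, where $\rho$ is also locally H\"older continuous, the convergence is in $L^p_{\rm loc}$, and the necessary condition $u_0\not\equiv0$ is implicit. The profile is the same, because a smallest solution is unique.
\end{oss}

\subsection{Slowly decaying densities}

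\begin{thm}\label{thmslow}
Let $\gamma\in[0,2s)$ and $c_\infty,M>0$, and let $v$ be a Barenblatt solution.
\begin{enumerate}[(i)]
\item There is no other Barenblatt solution, and $v(x,t)=t^{-\alpha}v(t^{-\kappa}x,1)$.
\item Assume \eqref{slow} and $\rho(x)|x|^\gamma\to c_\infty$ as $|x|\to\infty$. If $u$ is a strong solution of \eqref{eq} whose initial datum is a positive measure $\mu$ with $\mu(\R^d)=M$, then
\[
\lim_{t\to\infty}\|u(t)-v(t)\|_{1,|x|^{-\gamma}}=\lim_{t\to\infty}\int\left|t^\alpha u(t^\kappa x,t)-v(x,1)\right||x|^{-\gamma}\dd x=0 \, .
\]
\end{enumerate}
\end{thm}

\begin{oss}
This contains \cite[Theorem 3.4]{GMP}. The restriction $\gamma\le d-2s$ made there serves here only to guarantee that the solutions exist. Our proof relies on the nonlocality of the operator and does not apply to $s=1$.
\end{oss}

\section{Two lemmas on the sublinear elliptic equation}\label{s4}

In this section $\rho$ satisfies \eqref{fast}. In the unknown $h=w^{1/m}$, the integral form of \eqref{ell} is $h^m=Gh$. We first compare its subsolutions and supersolutions.

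\begin{lem}\label{comp}
Let $a\in L^1_\rho$ and $b\in L^\infty$ be nonnegative, with $b\not\equiv0$. If $a^m\le Ga$ and $b^m\ge Gb$, then $a\le b$.
\end{lem}

\begin{proof}
We have $b>0$ because $Gb>0$. Let $g=(a-b)_+$. By convexity, $m\,b^{m-1}g\le(a^m-b^m)_+\le Gg$. Multiply by $\rho b$, integrate, and use the symmetry of the kernel:
\[
m\int b^mg\,\rho\dd x\le\int b\,(Gg)\,\rho\dd x=\int g\,(Gb)\,\rho\dd x\le\int b^mg\,\rho\dd x<\infty \, .
\]
Since $m>1$, it follows that $g=0$.
\end{proof}

The second lemma is linear, and its only role is to translate between potentials and local weak solutions. Define
\[
Pf(x,y)=k_{s,d}\int\left(|x-\xi|^2+y^2\right)^{-\frac{d-2s}2}f(\xi)\dd\xi \, .
\]
If $f$ is bounded and compactly supported, $Pf$ is the extension of $I_{2s}*f\in\dot H^s$ in the sense of \cite{CS}. Thus it belongs to $X^s$, has trace $I_{2s}*f$, and satisfies \eqref{neu}. Clearly it also tends to zero at infinity.

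\begin{lem}\label{ext}
Let $f\ge0$ be bounded.
\begin{enumerate}[(i)]
\item If $I_{2s}*f$ is bounded, then $Pf$ belongs to $X^s_{\rm loc}\cap L^\infty(H)$, has trace $I_{2s}*f$, and satisfies \eqref{neu}.
\item If $W\in X^s_{\rm loc}$ is nonnegative and satisfies \eqref{neu}, then $W(\cdot,0)\ge I_{2s}*f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_n=f\chi_{B_n}$.

(i) We have $0\le Pf(x,y)\le(I_{2s}*f)(x)$. Differentiating the kernel gives
\[
|\nabla P(f-f_n)|\le\frac Cn\,P(f-f_n)\le\frac Cn\,\|I_{2s}*f\|_\infty \quad \text{for } |(x,y)|<n/2 \, .
\]
As $y^{1-2s}$ is locally integrable, $Pf=Pf_n+P(f-f_n)$ lies in $X^s_{\rm loc}$ and has the stated trace. By the same bound, \eqref{neu} for $Pf_n$ passes to the limit.

(ii) For $\eps>0$, the function $\psi=(Pf_n-W-\eps)_+$ has compact support, because $W\ge0$ and $Pf_n$ vanishes at infinity. It belongs to $X^s$, so by density it is admissible in \eqref{neu} for both $Pf_n$ and $W$. Hence
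\[
\mathcal B(\psi,\psi)=\mathcal B(Pf_n-W,\psi)=\int(f_n-f)\,\psi(x,0)\dd x\le0 \, ,
\]
and $\psi=0$. Take traces, and let $\eps\to0$ and $n\to\infty$.
\end{proof}

\section{Rapidly decaying densities: proof of the asymptotics}\label{s5}

\begin{proof}[Proof of Theorem \ref{thmfast}]
Choose exponents with $\max\{1,d/\gamma\}<p<d/(2s)<q<\infty$. Then $\rho\in L^p\cap L^q$, while $I_{2s}\in L^{q'}(B_1)$ and $I_{2s}\in L^{p'}(B_1^c)$. By H\"older's inequality,
\begin{equation}\label{holder}
\|Gf\|_\infty\le C\left(\|\rho f\|_p+\|\rho f\|_q\right) .
\end{equation}
Set $a(t)=(t/\beta)^\beta u(t)$. By Lemma \ref{mono}, $a(t)$ is nondecreasing in $t$ and
\begin{equation}\label{sub}
a^m(t)\le Ga(t) \, .
\end{equation}
In particular $\|a(t)\|_\infty^{m-1}\le\|G1\|_\infty<\infty$. So $a(t)$ increases to a bounded function $h$, and $h\not\equiv0$ because $u_0\not\equiv0$. Put $w=Gh$, which is bounded. By \eqref{holder} and dominated convergence, $Ga(t)$ increases to $w$ uniformly.

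Now integrate \eqref{green} over $(\tau,t)$. Since $u^m(r)\le(\beta/r)^{\beta+1}a^m(t)$ for $r\le t$,
\[
Gu(\tau)-Gu(t)=\int_\tau^tu^m(r)\dd r\le(\beta/\tau)^\beta\,a^m(t) \, .
\]
Multiplying by $(\tau/\beta)^\beta$ and recalling \eqref{sub}, we obtain
\[
Ga(\tau)-(\tau/t)^\beta\,w\le a^m(t)\le w \quad \forall t>\tau>0 \, .
\]
The choice $\tau=\sqrt t$ shows that $a^m(t)\to w$ uniformly. This is the claimed convergence. It also gives $w=h^m$, so that $w=I_{2s}*(\rho w^{1/m})\le\|h\|_\infty\,I_{2s}*\rho$.

It remains to identify $w$. It is a very weak solution by Fubini's theorem, and a local weak solution by Lemma \ref{ext}(i). Let $\widehat w$ be any nontrivial local weak solution, and set $b=\widehat w^{1/m}$. Lemma \ref{ext}(ii) gives $b^m\ge Gb$. Since $a(t)\in L^1_\rho$ satisfies \eqref{sub}, Lemma \ref{comp} yields $a(t)\le b$ for all $t$. Hence $w\le\widehat w$.
\end{proof}

\section{Slowly decaying densities: proof of the asymptotics}\label{s6}

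For $R>1$ and $t>0$, let
\[
A_R(t)=\left\{x\in\R^d:\ R^{-1}t^\kappa<|x|<R\,t^\kappa\right\} .
\]
We show first that these annuli carry almost all the mass, and then that the dissipation $Q$ controls the difference of two solutions on them.

\begin{lem}\label{conc}
Assume \eqref{slow}, and let $u$ be a strong solution with initial datum $\mu$ of mass $M$. Then $\|u(t)\|_\infty\le Ct^{-\alpha}$ and $\|u(t)\|_{1,\rho}=M$ for all $t>0$, and
\begin{equation}\label{tight}
\lim_{R\to\infty}\,\sup_{t\ge1}\int_{A_R(t)^c}u(t)\,\rho\dd x=0 \, .
\end{equation}
For a Barenblatt solution, \eqref{tight} holds with the supremum over all $t>0$.
\end{lem}

\begin{proof}
By Lemma \ref{mono} and the initial condition, $\|u(t)\|_{1,\rho}\le M$. For all $x$ and $r>0$ we have
\[
\int_{|x-y|<r}|x-y|^{2s-d}\,|y|^{-\gamma}\dd y\le Cr^{2s-\gamma} \, ,
\]
as one sees by separating $|y|\ge|x-y|$ from $|y|<|x-y|$. Splitting the integral in \eqref{point} at $|x-y|=r$ therefore gives
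\[
\|u(t)\|_\infty^m\le\frac Ct\left(r^{2s-\gamma}\,\|u(t)\|_\infty+r^{2s-d}M\right) .
\]
With $r=t^\kappa$ and $N=t^\alpha\|u(t)\|_\infty$, this reads $N^m\le C(N+1)$ by \eqref{exp}. Hence $N\le C$.

Fix $\xi\in C_c^\infty(B_1)$ with $0\le\xi\le1$ and $\xi=1$ in $B_{1/2}$, and let $\xi_r(x)=\xi(x/r)$. Since $|(-\Delta)^s\xi|\le C(1+|x|)^{-d-2s}\le C(1+|x|)^{-\gamma}$, scaling gives
\[
|(-\Delta)^s\xi_r|\le Cr^{\gamma-2s}(r+|x|)^{-\gamma}\le Cr^{\gamma-2s}\rho \, .
\]
The last inequality holds for $r\ge1$, and for all $r>0$ if $\rho=\sigma$. For such $r$, test \eqref{weak} with $\xi_r$ and integrate in time. By \eqref{exp},
\[
\left|\int\xi_r\,u(t)\,\rho\dd x-\int\xi_r\dd\mu\right|\le Cr^{\gamma-2s}M\int_0^t\|u(\tau)\|_\infty^{m-1}\dd\tau\le C\left(t^\kappa/r\right)^{2s-\gamma} .
\]
Letting $r\to\infty$ we get $\|u(t)\|_{1,\rho}=M$. Taking instead $r=Rt^\kappa$ bounds the mass in $\{|x|\ge Rt^\kappa\}$. The mass in $\{|x|\le t^\kappa/R\}$ is at most $Ct^{-\alpha}(t^\kappa/R)^{d-\gamma}=CR^{\gamma-d}$. Altogether,
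\[
\int_{A_R(t)^c}u(t)\,\rho\dd x\le\mu\left(B_{Rt^\kappa/2}^c\right)+CR^{\gamma-2s}+CR^{\gamma-d}
\]
for $t\ge1$, which proves \eqref{tight}. For a Barenblatt solution this holds for all $t>0$, and the first term vanishes.
\end{proof}

\begin{lem}\label{key}
Assume \eqref{slow}, and let $u$, $v$, $Q$ be as in Lemma \ref{kato}. For each $R>1$ there is $c_R>0$ such that
\[
Q(t)\ge\frac{c_R}t\left(\min_\pm\int_{A_R(t)}(v-u)_\pm\,\rho\dd x\right)^m \quad \forall t>0 \, .
\]
\end{lem}

\begin{proof}
Write $A=A_R(t)$. Keep in $Q$ only the pairs $x,y\in A$, for which $|x-y|\le2Rt^\kappa$:
\[
Q\ge\frac{C_{d,s}}{(2Rt^\kappa)^{d+2s}}\left(|A\setminus S|\int_Az_+\dd x+|A\cap S|\int_Az_-\dd x\right)\ge\frac{C_{d,s}\,|A|}{(2Rt^\kappa)^{d+2s}}\,\min_\pm\int_Az_\pm\dd x \, .
\]
Since $z_\pm\ge(v-u)_\pm^m$, Jensen's inequality gives
\[
\int_Az_\pm\dd x\ge|A|^{1-m}\,\|\rho\|_{L^\infty(A)}^{-m}\left(\int_A(v-u)_\pm\,\rho\dd x\right)^m .
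\]
Finally, $|A|=|A_R(1)|\,t^{\kappa d}$ and $\rho\le CR^\gamma t^{-\kappa\gamma}$ in $A$. The resulting power of $t$ has exponent $-\kappa\,[\,d(m-1)+2s-m\gamma\,]=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmslow}]
Let $u$ be as in (ii); this includes the case of a second Barenblatt solution. Note that $\rho\le C\sigma$, and that Lemma \ref{conc} applies to both $u$ and $v$. Define the locally absolutely continuous functions
\[
e(t)=\int|\rho-\sigma|\,v\dd x \, , \qquad F(t)=\int(v-u)_+\,\rho\dd x-e(t) \, .
\]
Lemma \ref{mono} gives $|v_t|\le v_t+2\beta v/t$. So the last term in \eqref{diss} is at most $e'+2\beta e/t$, and
\[
F'\le-Q+2\beta e/t \, .
\]
The two masses are equal, so $\left|\int(u-v)\rho\dd x\right|=\left|\int(\sigma-\rho)v\dd x\right|\le e$. Consequently
\begin{equation}\label{both}
\min_\pm\int(v-u)_\pm\,\rho\dd x\ge F \qquad \text{and} \qquad \|u-v\|_{1,\rho}\le2F+3e \, .
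\end{equation}
Given $\eps>0$, use \eqref{tight} to choose $R$ such that $\int_{A_R(t)^c}(u+v)\rho\dd x\le\eps$ for all $t\ge1$. By \eqref{both}, the minimum in Lemma \ref{key} is then at least $(F-\eps)_+$. We conclude that, for some $c_\eps>0$,
\begin{equation}\label{ode}
t\,F'(t)\le-c_\eps\,(F(t)-\eps)_+^m+2\beta\,e(t) \quad \text{for a.e. } t\ge1 \, .
\end{equation}

(i) Suppose that $u$ is also a Barenblatt solution. Then $e=0$ and $0\le F\le M$. By the last assertion of Lemma \ref{conc}, inequality \eqref{ode} now holds for a.e.\ $t>0$. Thus $F$ is nonincreasing, and
\[
M\ge F(\tau)-F(t)\ge c_\eps\,(F(t)-\eps)_+^m\,\log(t/\tau) \quad \forall t>\tau>0 \, .
\]
Letting $\tau\to0$ gives $F(t)\le\eps$. Hence $F=0$, and $u=v$ by \eqref{both}. By \eqref{exp}, $\lambda^\alpha v(\lambda^\kappa x,\lambda t)$ is a Barenblatt solution for every $\lambda>0$, so it equals $v$. Take $\lambda=1/t$.

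(ii) For every $r>0$,
\[
e(t)\le Ct^{-\alpha}\int_{B_r}|\rho-\sigma|\dd x+M\,\|\rho/\sigma-1\|_{L^\infty(B_r^c)} \, .
\]
Letting $t\to\infty$ and then $r\to\infty$ shows that $e(t)\to0$. Choose $T\ge1$ such that $2\beta e\le c_\eps\eps^m/2$ on $[T,\infty)$. By \eqref{ode},
\[
F'(t)\le-\frac{c_\eps\,\eps^m}{2t} \quad \text{for a.e. } t\ge T \text{ such that } F(t)>2\eps \, .
\]
Since $1/t$ is not integrable at infinity, $F\le2\eps$ at some time after $T$, and $F$ cannot exceed $2\eps$ afterwards. As $\eps$ is arbitrary, \eqref{both} gives $\|u(t)-v(t)\|_{1,\rho}\to0$. Since $|x|^{-\gamma}\le C\rho$ outside $B_1$,
\[
\|u(t)-v(t)\|_{1,|x|^{-\gamma}}\le C\,\|u(t)-v(t)\|_{1,\rho}+Ct^{-\alpha}\int_{B_1}|x|^{-\gamma}\dd x\longrightarrow0 \, .
\]
The two quantities in (ii) are equal, by (i) and the change of variables $x\mapsto t^\kappa x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAO} N. Alibaud, B. Andreianov, A. Ou\'edraogo, \emph{Nonlocal dissipation measure and $L^1$ kinetic theory for fractional conservation laws}, Comm. Partial Differential Equations 45 (2020), 1213--1251.

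\bibitem{BC} P. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BSV} M. Bonforte, Y. Sire, J. L. V\'azquez, \emph{Existence, uniqueness and asymptotic behaviour for fractional porous medium equations on bounded domains}, Discrete Contin. Dyn. Syst. 35 (2015), 5725--5767.

\bibitem{BV} M. Bonforte, J. L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem{BK} H. Brezis, S. Kamin, \emph{Sublinear elliptic equations in $\R^n$}, Manuscripta Math. 74 (1992), 87--106.

\bibitem{BO} H. Brezis, L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. 10 (1986), 55--64.

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

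\bibitem{DQR} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, \emph{Nonlocal filtration equations with rough kernels}, Nonlinear Anal. 137 (2016), 402--425.

\bibitem{DQRV} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, J. L. V\'azquez, \emph{A general fractional porous medium equation}, Comm. Pure Appl. Math. 65 (2012), 1242--1284.

\bibitem{FK} A. Friedman, S. Kamin, \emph{The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. 262 (1980), 551--563.

\bibitem{GMP} G. Grillo, M. Muratori, F. Punzo, \emph{On the asymptotic behaviour of solutions to the fractional porous medium equation with variable density}, Discrete Contin. Dyn. Syst. 35 (2015), 5927--5962. Numbering as in arXiv:1403.5293.

\bibitem{GMP2} G. Grillo, M. Muratori, F. Punzo, \emph{Fractional porous media equations: existence and uniqueness of weak solutions with measure data}, Calc. Var. Partial Differential Equations 54 (2015), 3303--3335. Numbering as in arXiv:1312.6076.

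\bibitem{KRV} S. Kamin, G. Reyes, J. L. V\'azquez, \emph{Long time behavior for the inhomogeneous PME in a medium with rapidly decaying density}, Discrete Contin. Dyn. Syst. 26 (2010), 521--549.

\bibitem{OR} S. Osher, J. Ralston, \emph{$L^1$ stability of travelling waves with applications to convective porous media flow}, Comm. Pure Appl. Math. 35 (1982), 737--749.

\bibitem{P} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{PT} F. Punzo, G. Terrone, \emph{On the Cauchy problem for a general fractional porous medium equation with variable density}, Nonlinear Anal. 98 (2014), 27--47.

\bibitem{RV} G. Reyes, J. L. V\'azquez, \emph{Long time behavior for the inhomogeneous PME in a medium with slowly decaying density}, Commun. Pure Appl. Anal. 8 (2009), 493--508.

\bibitem{V14} J. L. V\'azquez, \emph{Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type}, J. Eur. Math. Soc. 16 (2014), 769--803.

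\bibitem{V20} J. L. V\'azquez, \emph{The evolution fractional $p$-Laplacian equation in $\R^N$. Fundamental solution and asymptotic behaviour}, Nonlinear Anal. 199 (2020), 112034; arXiv:2004.05799.

\bibitem{Ver} I. E. Verbitsky, \emph{Global pointwise estimates of positive solutions to sublinear equations}, arXiv:2203.02531.

\end{thebibliography}

\end{document}
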